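# A single-digit kernel for Planar Feedback Vertex Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed ε > 0, Planar Feedback Vertex Set has a kernel with at most (7.5+ε)k vertices, computable in deterministic linear time. In particular, it has a kernel with at most 8k vertices. The best previous bound was 13k, due to Bonamy and Kowalik, who asked whether 9k is possible.

## 1. Introduction

Graphs may have loops and parallel edges. A loop, or a pair of parallel edges, is a cycle. A *feedback vertex set* (FVS) of G is a vertex set S such that G−S is a forest, and fvs(G) is the minimum size of an FVS. Planar Feedback Vertex Set asks whether fvs(G) ≤ k for a given planar graph G and integer k.

Bodlaender and Penninkx [3] gave a kernel with 112k vertices for this problem. The bound was improved to 97k by Abu-Khzam and Bou Khuzam [1], to 29k by Xiao [9], and to 13k by Bonamy and Kowalik [4], whose algorithm runs in expected linear time. To our knowledge 13k has remained the best bound; see the recent account in [8]. Bonamy and Kowalik asked for a "single digit kernel", that is, one with at most 9k vertices. We answer their question.

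**Theorem 1.** For every fixed ε > 0 there is a deterministic linear-time algorithm that, given a planar graph G and an integer k ≥ 0, either correctly reports that fvs(G) > k, or outputs an equivalent instance (G′,k′) such that G′ is a minor of G, k′ ≤ k, and

$$|V(G')|\le (7.5+\varepsilon)\,k'.$$

As in [4], the output may have parallel edges. Our algorithm uses exhaustive search on pieces of bounded size, so the constant in its running time is large.

The algorithm rests on a structural theorem. For B ⊆ V(G), an *extension* of (G,B) is a graph that contains G as a subgraph and in which no new edge is incident with V(G)∖B. An extension may have new vertices and need not be planar.

**Theorem 2.** Let W be an FVS of a planar graph G, and let F = V(G)∖W. Suppose that

1. every vertex of F has degree at least 3, and
2. for every w ∈ W there is an extension of (G,W) in which no minimum FVS contains w.

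Then |F| ≤ 6.5|W|.

Section 2 derives Theorem 1 from Theorem 2. To prove Theorem 2, we list optimal solutions that avoid the vertices of W, and order W by the first solution that avoids each vertex. This order defines a decomposition of the plane with one cell for each vertex of W (Section 3). An exchange argument bounds the number of vertices assigned to each group of cells (Section 4). Euler's formula then bounds the total (Section 5).

Region decompositions were first applied to this problem in [4], although ours is a different decomposition. Examining a piece under all boundary conditions is in the spirit of protrusion-based kernelization [2]. Going through a family of optimal solutions one at a time resembles the proof of Hajnal's lemma on maximum cliques [6].

We write c(H) for the number of components of a graph H. We write μ(H) = |E(H)|−|V(H)|+c(H) for the dimension of its cycle space. Note that fvs(H) ≤ μ(H).

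## 2. The algorithm

Call an extension of (P,B) *small* if it has at most |B| new vertices and at most 3|B| new edges. A vertex w of P is *safe* for (P,B) if every small extension has a minimum FVS containing w. If P has bounded size, this can be tested in constant time. A vertex with a loop is always safe.

**Lemma 3.** If w is safe for (P,B), then every extension of (P,B) has a minimum FVS containing w.

*Proof.* Let S be a minimum FVS of an extension P⁺. Let O be the forest formed by B∖S, the new vertices outside S, and the new edges between these vertices. In O, repeatedly delete new vertices of degree at most 1 and suppress new vertices of degree 2. In the resulting forest O′ every new vertex has degree at least 3, so there are at most |B| new vertices.

Let P′ be P ∪ O′ with a loop added at each vertex of S∩B. This is a small extension, and S∩V(P) is an FVS of it. Hence P′ has an FVS S′ with w ∈ S′ and |S′| ≤ |S∩V(P)|. The loops force S∩B ⊆ S′. Therefore

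$$P^+-\bigl(S'\cup(S\setminus V(P))\bigr)=(P\cup O)-S'.$$

This graph arises from the forest P′−S′ by subdividing edges and repeatedly adding vertices of degree at most 1, so it is a forest. Thus S′ ∪ (S∖V(P)) is an FVS of P⁺ that contains w and has size at most |S|. ∎

We use the r-divisions of Frederickson [5]. By [7, Theorem 1], for every sufficiently large r, the edges of a triangulated planar graph with n > r vertices can be covered in linear time by O(n/r) subgraphs. Each subgraph has at most r vertices, of which O(√r) are shared with other subgraphs.

Call a graph *clean* if it has no loops, no isolated vertices, and no edge of multiplicity above 2. Apply the result above to a triangulation of the underlying simple graph, and give each edge to one subgraph that covers it. (If n ≤ r, use a single piece.) We obtain the following.

> For every fixed η > 0, the edges of a clean n-vertex planar graph can be partitioned in linear time into pieces P of bounded size such that $\sum_P|B_P|\le\eta n$. Here $B_P$ is the set of vertices of P that lie in another piece.

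**Lemma 4.** Fix η > 0. Given a clean n-vertex planar graph G, one can compute in O(n) time a clean minor G′ and an integer h ≥ 0 such that fvs(G) = fvs(G′)+h and

$$|V(G')|\le 7.5\,(\mathrm{fvs}(G')+\eta n).$$

*Proof, assuming Theorem 2.* Compute the pieces. In each piece P, apply the following rules exhaustively.

* If w is safe for $(P,B_P)$, mark w and remove it from P and from $B_P$.
* If $v\notin B_P$ has degree at most 1, delete it. If $v\notin B_P$ has degree 2 and no loop, suppress it.

This takes constant time per piece.

Let Ĝ be the union of the current pieces, together with the marked vertices, each carrying a loop. Initially Ĝ = G, and Ĝ is always an extension of each $(P,B_P)$. The first rule preserves fvs(Ĝ) by Lemma 3, and the second rule clearly preserves it.

At the end, let h be the number of marked vertices, and obtain G″ by deleting them from Ĝ. Then G″ is a minor of G and fvs(G) = fvs(G″)+h. Obtain G′ from G″ by deleting isolated vertices and reducing larger multiplicities to 2.

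Let S be a minimum FVS of G″. For each final piece P, the set $W=B_P\cup(S\cap V(P))$ is an FVS of P. Neither rule applies to P, so Theorem 2 gives

$$|V(P)|\le 7.5\bigl(|B_P|+|S\cap(V(P)\setminus B_P)|\bigr).$$

The sets $V(P)\setminus B_P$ are pairwise disjoint. Summing over the pieces proves the bound. ∎

*Proof of Theorem 1.* Put α = 7.5 and η = ε/(2α(α+ε)). First make the input clean, decreasing k by one for each deleted vertex that has a loop. Reject whenever k becomes negative.

While n = |V(G)| exceeds (α+ε)k, apply Lemma 4 and put k′ = k−h. If |V(G′)| > α(k′+ηn), then fvs(G′) > k′ and we reject. Otherwise continue with (G′,k′). In that case

$$|V(G')|\le \alpha k+\alpha\eta n<\Bigl(1-\frac{\varepsilon}{2(\alpha+\varepsilon)}\Bigr)n .$$

The sizes decrease geometrically, so the total time is linear. When the loop ends, the instance has the required size. ∎

## 3. A decomposition of the plane

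The rest of the paper proves Theorem 2. Its hypotheses are preserved if we delete the edges with both ends in W, or pass to a component. So assume that G is connected, that no edge has both ends in W, and that F ≠ ∅. Then also W ≠ ∅.

### 3.1 Times

Write W = {w₁,…,wₘ}. Let Gᵢ be an extension in which no minimum FVS contains wᵢ. Among the minimum FVSs of Gᵢ, choose Sᵢ with |Sᵢ∩W| as large as possible.

The *time* of w ∈ W is t(w) = min{i : w ∉ Sᵢ}. Fix a linear order ≺ on W such that t(u) < t(w) implies u ≺ w.

**Lemma 5.** If Y ⊆ Sᵢ∩F and ∅ ≠ X ⊆ W∖Sᵢ, then every FVS R of Gᵢ−(Sᵢ∖Y)−X satisfies

$$|Y|\le |R|+|X|-1 .$$

*Proof.* Otherwise (Sᵢ∖Y) ∪ X ∪ R is an FVS of Gᵢ of size at most |Sᵢ| with more vertices in W. ∎

### 3.2 Links and cells

Fix a plane embedding of G. A *corner* at a vertex is the sector between two consecutive edge-ends. Every face has a corner at a vertex of W, because either it is the only face or its boundary contains a cycle.

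In each face, select one corner at the ≺-largest vertex of W on that face. Call all unselected corners at vertices of W *cut corners*. Now make two changes.

* Subdivide once every edge that bounds a cut corner. Call the new vertices *dummies*.
* For each cut corner, at u say, draw a new edge across it, joining the dummies on its two bounding edges. This edge is a *link belonging to u*. It is a loop if u has degree 1.

Make the same subdivisions in every Gᵢ. From now on G and Gᵢ denote the subdivided graphs, while F and Sᵢ are unchanged. In particular, no dummy lies in any Sᵢ. Lemma 5 still holds, because subdivisions and pendant vertices do not affect fvs.

Links are auxiliary and are not edges of G or Gᵢ. Let Σ be the plane graph consisting of the forest G−W and all the links.

**Lemma 6.**

(a) Σ is connected, and each face of Σ contains exactly one vertex w ∈ W. We call this face the *cell* of w.

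(b) A link belonging to u has the cell of u on one side and the cell of some w ⪰ u on the other.

(c) Σ has minimum degree at least 2.

*Proof.* After the links are added to G, every face has exactly one corner at a vertex of W. Deleting W therefore merges, for each w, exactly the faces at w. The boundaries of these faces, with w removed, connect all neighbours of w. This proves (a).

Part (b) follows from the choice of the selected corners.

A dummy has degree 2 or 3 in Σ. Suppose v ∈ F has degree at most 1 in Σ. Then v is incident with only one cell, say that of wᵢ. So v has at least two edges to wᵢ and at most one other edge. Hence v ∈ Sᵢ, and replacing v by wᵢ gives a minimum FVS of Gᵢ containing wᵢ. This is a contradiction. ∎

From now on, d(v) and corners refer to Σ. A *junction* is a vertex with d(v) ≥ 3. It is *cubic* if d(v) = 3 and *large* otherwise.

*Assign* each dummy to its neighbour in W. Each v ∈ F with d(v) = 2 has a neighbour in W; assign v to the ≺-smallest one.

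Let p be the number of assigned vertices, J the number of junctions, and λ the number of links. Every vertex of Σ is assigned or is a junction, and only the cubic dummies are both. Counting ends of links shows that 2λ is the number of dummies plus the number of cubic dummies. Hence

$$|F|=p+J-2\lambda. \tag{1}$$

### 3.3 Arcs, groups and wedges

The junctions divide Σ into *arcs*. An arc is a path between two junctions, or a cycle through one junction, whose other vertices have degree 2. If Σ is itself a cycle, we regard it as one arc without ends. Each side of an arc lies in a single cell.

An arc is *linked* if it contains a link, and *plain* otherwise. The plain arcs form a forest, since G−W is a forest. A *ring* is an arc that is a cycle and contains no large junction.

Join two vertices of W if they have the same time and their cells share an arc. The components of the resulting graph are the *groups*. An arc or link lies *between* u and a group X if it has the cell of u on one side and the cell of a member of X on the other. If such an arc exists and u ∉ X, then u and X have different times.

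A *wedge* at a junction v is a maximal cyclic interval of corners at v whose cells belong to one group X. We also call it an X-wedge. If a wedge ω has j corners, then

$$\delta(\omega)=\min\{j+1,\ d(v)\}$$

is the number of edge-ends that bound its corners.

A one-corner wedge at a cubic junction is

* an *ear* if both edge-ends bounding it lie on linked arcs;
* *dead* if both lie on plain arcs and the third edge-end lies on a linked arc;
* *live* otherwise.

Define the weight of a wedge ω at v by

$$
x(\omega)=\begin{cases}
\tfrac12 & \text{if $v$ is cubic and $\omega$ is live},\\
0 & \text{for every other wedge at a cubic junction},\\
\delta(\omega)-2+\tfrac12\min\{2,\ d(v)-\delta(\omega)\} & \text{if $v$ is large}.
\end{cases}
$$

At a large junction we always have x(ω) ≥ 1.

## 4. The bound for one group

For a group X, define the following numbers.

* p(X) counts the vertices assigned to members of X.
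* λ(X) counts the links with a cell of X on at least one side.
* a(X) counts the plain arcs between X and vertices of smaller time.
* ρ(X) counts the rings between X and vertices of smaller time.
* σ(X) counts the *digons* of X. A digon of X is a cell, not of X, bounded by two parallel links that both have a cell of X on their other side.

**Lemma 7.** Every group X satisfies

$$p(X)\le 3(|X|-1)+\lambda(X)+a(X)+2\rho(X)+\sigma(X)+\sum_{X\text{-wedges }\omega}\Bigl(1-\frac{\delta(\omega)}2+x(\omega)\Bigr).$$

The proof occupies this section. We construct two replacements for a part of an optimal solution on the boundary of the cells of X, and apply Lemma 5 to both.

Let i be the time of X, and put S = Sᵢ. Then X∩S = ∅, and S contains every vertex of W of larger time.

Let $\Sigma_X$ be the union of the boundaries of the cells of X. Let T be the forest obtained from $\Sigma_X$ by deleting its links and keeping all vertices. Every vertex assigned to X lies in T.

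Call a junction v *exposed* if it has an X-wedge with δ ≤ d(v)−2. An exposed junction is large. If v has several X-wedges, then all of them satisfy δ ≤ d(v)−2. The definitions give the following observation.

> **(O)** Let v ∈ V(T) be non-exposed. Then at most one edge-end of Σ at v lies outside $\Sigma_X$. If v is adjacent to u ∈ W∖X, then v lies on an arc between u and X.

### Step 1: neighbouring cells

Let N be the set of vertices u ∈ W∖(X∪S) for which some arc lies between u and X. Each such u has smaller time than X. By Lemma 6(b), every link between u and X belongs to u.

A *contact* of u is a plain arc or a link between u and X. Partition N into four sets.

* N₁ consists of those u that have at least two plain contacts, or for which a ring lies between u and X.
* N₂ consists of the other vertices with at least two contacts.
* N₃ consists of the remaining vertices whose only contact is a plain arc.
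* N₄ consists of the remaining vertices whose only contact is a link.

For u ∈ N₂, let b(u) be the number of dummies that are ends of its link contacts. These dummies lie in T and are adjacent to u.

A vertex u ∈ N₂ has a link contact. That link is not a loop, since a loop would be a ring. So b(u) ≥ 2. If u has no plain contact, it has at least two link contacts, and then b(u) ≥ 3 unless the cell of u is a digon of X. Consequently,

$$2|N_1|+\sum_{u\in N_2}\bigl(3-b(u)\bigr)+|N_3|\ \le\ a(X)+2\rho(X)+\sigma(X). \tag{2}$$

Suppose a cubic junction has two corners in cells of X and its third corner in the cell of u ∈ N. The two edge-ends bounding the third corner lie on two different arcs or on a ring. Thus:

> **(O′)** In this situation, u ∈ N₁∪N₂.

### Step 2: separating the junctions

Let Y be the set of non-exposed vertices of S∩V(T). Let Y₁ ⊆ Y consist of the vertices of Y that are assigned to X or are cubic junctions whose X-wedge has δ = 3. Put

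$$Y_0=Y\setminus Y_1,\qquad T^\circ=T-(S\setminus Y_1).$$

A junction is a *terminal* if its X-wedge is live, or if it is large, lies in Y, and its X-wedge has δ = d−1.

In a forest with q terminals, one can delete at most q/2 vertices so that each remaining component has at most one terminal. To see this, root the forest and repeatedly take a deepest vertex whose subtree contains at least two terminals. Delete that vertex and discard its subtree.

Choose such a set for T. Add to it all large junctions of T that are not in S, and call the result Q. We claim that

$$c(T^\circ)-|Y_0|+|Q|\ \le\ \lambda(X)+\sum_{X\text{-wedges }\omega}\Bigl(1-\frac{\delta(\omega)}2+x(\omega)\Bigr). \tag{3}$$

Split each junction of $\Sigma_X$ into one copy for each of its X-wedges. The copy for ω has degree δ(ω), and all non-junctions have degree 2. Deleting the links therefore leaves a forest with

$$\lambda(X)+\sum_\omega\bigl(1-\delta(\omega)/2\bigr)$$

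components. We obtain T° by deleting the vertices of S∖Y₁, including all their copies, and then undoing the splitting. Deleting the copy for ω adds at most δ(ω)−1 components. Deleting a non-junction adds at most one. Undoing the splitting adds none.

It remains to compare these additions, together with −|Y₀|+|Q|, with the weights x(ω). Each terminal accounts for ½ in the bound on |Q|.

| Vertex or copy | Contribution at most |
|---|---|
| non-junction (if deleted, it lies in Y₀) | 0 |
| cubic, δ = 2 (if deleted, it lies in Y₀) | ½ if live, otherwise 0 |
| cubic, δ = 3 (never deleted) | 0 |
| large, not in S | 1 |
| large, in S, exposed | δ−1 |
| large, in S, not exposed (so in Y₀) | δ−2+(d−δ)/2 |

For every wedge, the entry is at most x(ω). This proves (3).

### Step 3: the vertices of N₄

For u ∈ N₄, let $e_u$ be its link contact, and let $\gamma_u$ be the arc containing $e_u$. This is the only arc between u and X, and it is not a ring. The ends of $e_u$ are dummies, so they lie in T°.

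Choose a maximal set M ⊆ N₄ such that $T^\circ+\{e_u:u\in M\}$ is a forest, and put U₀ = N₄∖M. Define

$$
\begin{aligned}
H&=G_i-(S\setminus Y)-X,\\
L&=H-(N_1\cup N_2\cup Y_0),\\
H'&=H-(N_1\cup N_2\cup N_3\cup M\cup Q).
\end{aligned}
$$

Every cycle of H meets Y, and hence meets T.

**Claim.** There is an FVS U of H′ such that fvs(L) ≤ μ(L)−|U|.

*Proof.* For u ∈ U₀, let $C_u$ be the cycle that $e_u$ closes in the forest $T^\circ+\{e_{u'}:u'\in M\}$. It is a cycle of Σ, so it contains all of $\gamma_u$. In particular, all vertices of $\gamma_u$ lie in T°.

Call a junction a *gate* if it is a terminal or its X-wedge is an ear. Let $P_u$ be the set of vertices of $\gamma_u$ other than large junctions. We establish three facts.

**(i)** *For u ∈ U₀, each end of $\gamma_u$ is either a large junction in Q or a cubic gate with δ = 2.*

A large end lies in T°, so it is not in S and hence lies in Q. A cubic end has δ = 2 by (O′). Its wedge is not dead, because $\gamma_u$ is linked.

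**(ii)** *For distinct u,u′ ∈ U₀, the cycle $C_{u'}$ contains no edge of $\gamma_u$ and no vertex of $P_u$. In particular, $P_u$ and $P_{u'}$ are disjoint.*

By (i), every vertex of $P_u$ has degree 2 in $\Sigma_X$. So a cycle of $\Sigma_X$ through such a vertex, or through an edge of $\gamma_u$, contains all of $\gamma_u$. But $C_{u'}$ does not contain $e_u$.

**(iii)** *If Z is a cycle of H′, then every vertex and every edge of Z∩T lies on $\gamma_u$ for some u ∈ U₀∩V(Z).*

Let K be a component of T−Q−(S∖Y) that meets Z. Then K contains at most one gate. Indeed, Q separates the terminals. Also, a junction whose X-wedge is an ear is the only junction in its component of T, because both arcs bounding the ear are linked.

Consider the edges of H′ that leave K. No vertex of K is exposed, since exposed junctions lie in Q or in S∖Y. By (O), each such edge is of one of two kinds:

* an edge from $P_u$ to u, for some u ∈ U₀;
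* the unique edge of Σ outside $\Sigma_X$ at a gate, or at a junction whose X-wedge is dead.

The edge at a dead wedge lies on no cycle of H′. To see this, follow its arc up to the first link. The vertices of W whose cells lie beside this arc have plain contacts or lie in S, so they are absent from H′. Hence the part of this path that can be followed in H′ is a pendant path.

Since K is a subtree of the forest G−W, the cycle Z uses at least two edges leaving K. At most one of them is of the second kind. So Z uses an edge from $K\cap P_u$ to some u ∈ U₀.

By (i), a path in K starting in $P_u$ can leave $\gamma_u$ only through a gate in $P_u$. As K has at most one gate, it follows that:

* K meets no other set $P_{u'}$;
* the gate of K, if there is one, lies in $P_u$;
* $K\cap\gamma_u$ is connected.

Thus every component of Z∩K is a path with both ends in the subtree $K\cap\gamma_u$ of K, and so it lies in that subtree. This proves (iii).

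By (iii), U₀ is an FVS of H′. Let U ⊆ U₀ be an inclusion-minimal FVS of H′. For each u ∈ U, choose a cycle $Z_u$ of H′ that meets U only in u. By (iii), its vertices in T lie in T°. So $Z_u$ avoids Y₀ and is a cycle of L.

Obtain another cycle $\widehat C_u$ of L from $C_u$ by replacing each link $e_{u'}$ with the two-edge path through u′. By (ii) and (iii), both $Z_u$ and $\widehat C_u$ avoid $P_{u'}\cup\{u'\}$ for every u′ ∈ U∖{u}.

There is a vertex $z_u\in P_u\cup\{u\}$ that lies on both cycles and at which they use different pairs of edges. Suppose not. Then, starting at u, the cycle $Z_u$ follows $\widehat C_u$ to an end v of $\gamma_u$. Since $Z_u$ avoids Q, (i) shows that v is cubic, so $v\in P_u$. Hence $Z_u$ also uses the next edge of $\widehat C_u$.

That edge does not come from $\gamma_u$, because $\gamma_u$ is not a ring. By (ii), it is therefore either an edge to M or an edge of T lying on no $\gamma_{u'}$ with u′ ∈ U₀. The first is impossible in H′, and the second contradicts (iii).

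Now delete the vertices $z_u$, for u ∈ U, from L one at a time. When $z_u$ is deleted, both $Z_u$ and $\widehat C_u$ are still present. Their restrictions to the edges at $z_u$ are distinct and nonempty, hence linearly independent over GF(2). So each deletion lowers μ by at least 2, and

$$\mathrm{fvs}(L)\le |U|+\bigl(\mu(L)-2|U|\bigr)=\mu(L)-|U|. \qquad ∎$$

### Step 4: counting

We now have two FVSs of H. The first is N₁∪N₂∪Y₀ together with a minimum FVS of L. The second is N₁∪N₂∪N₃∪M∪Q∪U. Lemma 5 gives

$$
\begin{aligned}
|Y_1|&\le |N_1|+|N_2|+\mu(L)-|U|+|X|-1,\\
|Y_1|&\le |N_1|+|N_2|+|N_3|+|M|+|Q|+|U|-|Y_0|+|X|-1 .
\end{aligned}
$$

Adding these, we obtain

$$2|Y_1|-\mu(L)\le 2(|X|-1)+2|N_1|+2|N_2|+|N_3|+|M|+|Q|-|Y_0|. \tag{4}$$

Let y be the number of vertices of S assigned to X. They all lie in Y₁. Each has degree at most 2 in L: its ≺-smallest neighbour in W lies in X, so all its neighbours in W lie in X∪S. Every other vertex of Y₁ has degree at most 3 in L, by (O′). So at most 3|Y₁|−y edges of L are incident with Y₁.

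Let κ be the number of components of the forest L−Y₁ that meet T. Let κ′ be the number of components of L that meet T. The components that miss T are the same in both graphs. Comparing μ(L) with μ(L−Y₁) = 0 gives

$$\mu(L)\le (3|Y_1|-y)-|Y_1|+\kappa'-\kappa .$$

The choice of M gives κ′ ≤ c(T°)−|M|. Therefore

$$\kappa+y\le c(T^\circ)-|M|+2|Y_1|-\mu(L). \tag{5}$$

Finally, at least $p(X)-y+\sum_{u\in N_2}b(u)$ edges join X∪N₂ to V(T)∖S. They all lie in the forest Gᵢ−S. After the components of L−Y₁ are contracted, these edges form a forest on κ+|X|+|N₂| vertices. Hence

$$p(X)-y+\sum_{u\in N_2}b(u)\le \kappa+|X|+|N_2|-1. \tag{6}$$

Combining (4), (5) and (6), we get

$$p(X)\le 3(|X|-1)+\Bigl[c(T^\circ)-|Y_0|+|Q|\Bigr]+\Bigl[2|N_1|+\sum_{u\in N_2}(3-b(u))+|N_3|\Bigr].$$

Inequalities (2) and (3) complete the proof of Lemma 7. ∎

## 5. Summing over the groups

Call an arc *internal* if the cells on its two sides belong to the same group. This includes the case of one cell on both sides. For each group X, choose |X|−1 internal arcs that connect its cells as a spanning tree, and call them *tree arcs*.

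Let A, I and τ be the numbers of plain arcs, internal arcs and tree arcs. A link is counted twice in $\sum_X\lambda(X)$, unless its arc is internal, in which case it is counted once. A plain arc is counted once in $\sum_X a(X)$, unless it is internal, in which case it is not counted. Therefore

$$\sum_X\bigl(\lambda(X)+a(X)\bigr)\le 2\lambda+A-I .$$

By (1) and Lemma 7,

$$|F|\le J+A-I+3\tau+\sum_X\bigl(2\rho(X)+\sigma(X)\bigr)+\sum_\omega\Bigl(1-\frac{\delta(\omega)}2+x(\omega)\Bigr). \tag{7}$$

If Σ is a cycle, then |W| = 2 and (7) gives |F| ≤ 5, so we are done. Assume from now on that every arc has two ends.

Let s(v) be the number of ends of plain arcs at the junction v. Then $J+A=\sum_v(1+s(v)/2)$. We distribute the other terms of (7) among the junctions. Let φ(v) be the sum of

* 1−δ(ω)/2+x(ω) for each wedge ω at v;
* −½ for each end of an internal arc at v, and a further +3/2 if that arc is a tree arc;
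* 2 if v lies on a ring that is not internal;
* ½ for each digon on which v lies.

Then

$$|F|\le\sum_{v\text{ junction}}\Bigl(1+\frac{s(v)}2+\varphi(v)\Bigr). \tag{8}$$

**Lemma 8.** Write d = d(v) and s = s(v). Then φ(v) is bounded as follows.

| Case | Upper bound on φ(v) |
|---|---|
| d = 3, s = 3 | 3/2 |
| d = 3, s ≤ 2 | 1 |
| d = 4, s ≥ 1 | 4 |
| d = 4, s = 0 | 5 |
| d ≥ 5 | 3d/2−1 |

*Proof.* A wedge ω with j < d corners has j−1 ends of internal arcs between its corners, each contributing at most 1. Together with these ends, the wedge contributes at most

$$\frac{j-1}{2}+x(\omega). \tag{9}$$

*Cubic junctions.* First suppose v lies on a non-internal ring. One side of the ring has a single corner at v. This corner is an ear and contributes 0. The other two corners lie in one cell, so the arc between them is internal but is not a tree arc. Their wedge and that arc-end contribute −1 in total. The junction lies on no digon, since the two links of a digon use two edge-ends and lie on no ring. Hence φ(v) = 2−1 = 1.

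Next suppose v lies on a digon. The corner inside the digon is an ear, and the other two corners form one wedge. Hence φ(v) ≤ ½+½ = 1.

Otherwise there are three possibilities.

* *One wedge.* At most two edge-ends at v lie on tree arcs. Indeed, if the three cells are distinct, three tree arcs would form a cycle in the spanning tree. If two cells coincide, the arc between them is not a tree arc. So φ(v) ≤ −½−3/2+3 = 1.
* *Two wedges.* Each contributes at most ½ by (9).
* *Three wedges.* Each contributes ½ if it is live and 0 otherwise. If s = 2, one wedge is dead. If s ≤ 1, at least one is an ear.

*Large junctions with several wedges.* By (9), a wedge with j corners contributes at most

$$\tfrac32(j-1)+\tfrac12\min\{2,\ d-j-1\}\ \le\ \tfrac32 j-\tfrac12 .$$

There are at least two wedges, so φ(v) ≤ 3d/2−1. When d = 4, the left side equals j for each of j = 1, 2, 3, so φ(v) ≤ 4.

*Large junctions with one wedge.* Here δ = d and x = d−2. If q edge-ends at v lie on tree arcs, then φ(v) = 3q/2−1 ≤ 3d/2−1.

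For d = 4 this is at most 5, and it exceeds 4 only if q = 4. In that case, going around v gives a closed walk in the spanning tree. Such a walk uses every tree arc an even number of times. So every arc at v has both ends at v and is therefore linked. Thus s = 0. ∎

In each case of Lemma 8, direct substitution gives

$$
1+\frac{s}{2}+\varphi(v)\le
\begin{cases}
\frac{13}{4}(d-2)+\frac34(s-2) & \text{if } s\ge1,\\[2pt]
\frac{13}{4}(d-2) & \text{if } s=0.
\end{cases}
$$

For d = 3 and s = 0, 1, 2, 3, the left side is at most 2, 5/2, 3, 4, and the right side is 13/4, 5/2, 13/4, 4. For d = 4, the required inequalities are 5+s/2 ≤ 5+3s/4 and 6 ≤ 13/2. For d ≥ 5, it suffices that 7d/4 ≥ 8.

The plain arcs form a forest on the junctions with s(v) ≥ 1, so

$$\sum_{v:\ s(v)\ge1}\bigl(s(v)-2\bigr)\le0 .$$

By Lemma 6, Σ is connected, has |W| faces, and has minimum degree at least 2. Euler's formula therefore gives

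$$\sum_{v\text{ junction}}\bigl(d(v)-2\bigr)=2\bigl(|E(\Sigma)|-|V(\Sigma)|\bigr)=2(|W|-2).$$

Substituting into (8), we obtain

$$|F|\le\frac{13}{4}\cdot2(|W|-2)\le 6.5\,|W| .$$

This proves Theorem 2, and with it Theorem 1. ∎
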